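# Unsaturated collective excitation of a Bose-Einstein condensate by resonant modulation of the scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the full Gross-Pitaevskii equation, without a trial wave function, that modulating the scattering length at twice the trap frequency can excite a collective mode without limit. In an isotropic two-dimensional trap, one quadrature of the breathing mode increases monotonically and diverges for every initial state, however weak the drive. The largest energy reached by time $t$ grows at least as $t^{1/2}$ and at most as $t$. The energy also diverges for every initial state in a spherical three-dimensional trap when the modulation takes the scattering length down to zero. In any three-dimensional harmonic trap, the widths of a repulsive condensate grow at most linearly in time, whatever the drive frequency.

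---

Collective modes provide some of the most precise tests of the theory of trapped Bose-Einstein condensates [1]. Pollack *et al.* [2] showed that they can be excited by modulating the scattering length $a$ near a Feshbach resonance. They observed resonances of the lowest $m=0$ mode of an elongated $^7$Li condensate and reproduced the amplitudes with a Gaussian variational calculation. At large amplitude the growth slowed and the cloud fragmented, which a Gaussian cannot describe.

The fate of such a resonance after many cycles has been studied by approximation and by simulation. In two dimensions, Abdullaev, Bronski, and Galimzyanov [3] obtained linear energy growth from the averaged Gaussian equations. Their simulations departed from the ansatz at large amplitude, which they tentatively attributed to radiative damping. Three-dimensional studies found cycles of growth and decay [4] and finite resonant amplitudes [5]. Vidanović *et al.* [6] noted that neither their perturbation theory nor numerics could decide whether a true resonance exists. They also noted that the exact moment equation for a modulated trap [7] had no known counterpart for a modulated interaction. Rigorous constructions of growth in a harmonic trap [8] use specially designed potentials and yield particular solutions.

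In this work, we prove that a true resonance exists in two geometries, and that it affects every solution. The moment equations do not close, but one combination of them has a definite sign. We first derive this combination, then bound the growth from below and above, and finally treat other waveforms, detuning, and elongated traps.

We use oscillator units of the radial frequency $\omega_r$ and normalize the density $n=|\psi|^2$ to one. In $d=2$ or $3$ dimensions the Gross-Pitaevskii equation is

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+V+g(t)|\psi|^2\Big]\psi,\qquad V=\tfrac12\sum_k\omega_k^2x_k^2, \tag{1}
$$

and the drive is

$$
g(t)=g_{\rm av}+\delta g\cos\Omega t,\qquad 0<\delta g\le g_{\rm av}. \tag{2}
$$

For $N$ atoms in three dimensions, $g=4\pi Na/l_r$. For a disk-shaped trap with frozen axial motion, $d=2$ and $g=\sqrt{8\pi}\,Na/l_z$. Here $l_r$ and $l_z$ are the oscillator lengths. In the disk limit the lowest $m=0$ mode of Ref. [2] becomes the radial breathing mode, of frequency $2$.

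Let $T$ be the kinetic energy, $\mathbf j=\mathrm{Im}\,\psi^*\nabla\psi$ the current, and

$$
U=\tfrac12\int n^2,\qquad E=T+\langle V\rangle+gU,\qquad R=\langle r^2\rangle,\qquad D=\int\mathbf r\cdot\mathbf j .
$$

We allow any initial state of finite energy, with no symmetry assumed. The solution is unique and persists as long as $E$ stays finite [9]. The upper bounds proved below therefore show that it exists for all time.

In an isotropic trap ($\omega_k=1$) we define two quadratures,

$$
X=(E-R)\cos2t+D\sin2t,\qquad \Lambda=D\cos2t-(E-R)\sin2t,
$$

so that

$$
R=E-X\cos2t+\Lambda\sin2t. \tag{3}
$$

For $d=2$ and constant $g$, the quantities $E$, $X$, and $\Lambda$ are conserved [10]. Since $D^2\le2TR$ and $g\ge0$, we always have

$$
X^2+\Lambda^2\le E^2-2R\,gU\le E^2,\qquad R\le2E. \tag{4}
$$

Our main results concern $\Omega=2$. We write $E_{\max}(t)$ for the largest energy on $[0,t]$, and $c$, $C$ for positive constants independent of $t$.

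*In the isotropic two-dimensional trap, for every drive of the form (2) with $\Omega=2$ and every initial state, $\Lambda$ is strictly increasing, and for all large $t$*

$$
c\,t^{1/3}\le\Lambda(t)\le E(t),\qquad c\,t^{1/2}\le E_{\max}(t)\le Ct. \tag{5}
$$

*In the spherical three-dimensional trap with $\Omega=2$ and $\delta g=g_{\rm av}$, for every initial state, $\Lambda$ is strictly increasing, and for all large $t$*

$$
c\,(\ln t)^{1/2}\le\Lambda(t)\le E(t),\qquad c\,t^{2/5}\le E_{\max}(t)\le Ct^2. \tag{6}
$$

In particular, neither case admits a steady state, a Floquet state, or any other solution of bounded energy.

We begin the proof with the energy and virial identities [9], which hold in any harmonic trap:

$$
\dot E=\dot gU,\qquad \dot R=2D,\qquad \dot D=2E-4\langle V\rangle+(d-2)gU .
$$

For a smooth function $\beta(t)$, put $\Lambda_\beta=\beta E-\tfrac12\dot\beta D+\tfrac14\ddot\beta R$. On differentiation the terms in $E$ and $D$ cancel, leaving

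$$
\dot\Lambda_\beta=\Big[\beta\dot g-\frac{d-2}{2}\dot\beta g\Big]U+\frac14\sum_k\big(\dddot\beta+4\omega_k^2\dot\beta\big)\langle x_k^2\rangle . \tag{7}
$$

In the isotropic trap the sum vanishes for $\beta=1$, $\cos2t$, and $-\sin2t$, which give $E$, $X$, and $\Lambda$. For the last choice and the two drives above,

$$
\dot\Lambda=wU,\qquad
w=\begin{cases}2\,\delta g\,\sin^22t,&d=2,\\[2pt] \delta g\,(1+\cos2t)(2-\cos2t),&d=3 .\end{cases} \tag{8}
$$

The function $U(t)$ is unknown, but it is positive, and $w$ is positive except at isolated times. Hence $\Lambda$ is strictly increasing.

A related sign argument is known for the ordinary differential equation $\ddot u+u=f(t)/u^3$, which has the form of the two-dimensional Gaussian width equation. There it gives a Kazdan-Warner type obstruction to periodic solutions, found by Ai, Chou, and Wei in a geometric setting [11]. Equation (8) is a counterpart for the full field $\psi$.

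To obtain a rate, we use the fact that a cloud of given size cannot be arbitrarily dilute. Let $q=\max(\mu-\nu r^2,0)$ be the Thomas-Fermi profile with the same norm and the same $R$ as $n$. Then $\int nq\ge\mu-\nu R=\int q^2$, so $\int n^2\ge\int q^2$ by the Cauchy-Schwarz inequality. Evaluating $\int q^2$ gives

$$
U\ge\kappa_dR^{-d/2},\qquad \kappa_2=\frac{2}{9\pi},\qquad \kappa_3=\frac{15}{28\pi}\Big(\frac37\Big)^{3/2}. \tag{9}
$$

The mean of $w$ over a cycle is $d\,\delta g/2$. After any whole number of cycles, $t=\ell\pi$, Eqs. (4), (8), and (9) therefore give

$$
L(t)\equiv\Lambda(t)-\Lambda(0)\ge\frac{d\,\kappa_d\,\delta g\;t}{2\,(2E_{\max})^{d/2}} . \tag{10}
$$

Since $L\le2E_{\max}$, it follows that

$$
(2E_{\max})^{1+d/2}\ge\tfrac12\,d\,\kappa_d\,\delta g\;t . \tag{11}
$$

This proves the lower bounds on $E_{\max}$ in Eqs. (5) and (6). In two dimensions it reads $E_{\max}\ge(\delta g\,t/18\pi)^{1/2}$, independently of the initial state and of $g_{\rm av}$.

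For the upper bounds we must estimate $W(t)=\int_0^tU\,dt'$, because $|E(t)-E(0)|\le\Omega\,\delta g\,W(t)$. In three dimensions we adapt the interaction Morawetz argument of Colliander *et al.* [12], allowing any harmonic trap and any $\Omega$. The momentum balance is

$$
\partial_tj_k+\sum_l\partial_l\Big[\mathrm{Re}(\partial_k\psi^*\partial_l\psi)+\delta_{kl}\big(\tfrac12gn^2-\tfrac14\nabla^2n\big)\Big]=-n\,\partial_kV .
$$

Let $h=|\mathbf r-\mathbf r'|$ and $M=\iint n'\,\mathbf j\cdot\nabla h$, where a prime denotes evaluation at $\mathbf r'$. Using also the continuity equation, we find

$$
\dot M=\iint\Big\{\sum_{k,l}\partial_k\partial_lh\,\big[n'\,\mathrm{Re}(\partial_k\psi^*\partial_l\psi)-j_kj_l'\big]+\tfrac12g\,n'n^2\nabla^2h-\tfrac14nn'\nabla^4h-nn'\,\nabla h\cdot\nabla V\Big\}.
$$

As usual, this is justified by using $(h^2+\eta^2)^{1/2}$ in place of $h$ and letting $\eta\to0$.

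With $\mathbf j=n\mathbf v$, we have $\mathrm{Re}(\partial_k\psi^*\partial_l\psi)=nv_kv_l+\partial_k\sqrt n\,\partial_l\sqrt n$. Since $h$ is convex, symmetrizing in $\mathbf r$ and $\mathbf r'$ shows that the first term is at least

$$
\tfrac12\iint nn'\sum_{k,l}\partial_k\partial_lh\,(v_k-v_k')(v_l-v_l')\ge0 .
$$

The second term is nonnegative. The third equals $4\pi U$, because $\nabla^4h=-8\pi\delta(\mathbf r-\mathbf r')$. The fourth is at most $\omega_+\sqrt{2E}$ in magnitude, where $\omega_+$ is the largest trap frequency. Finally $|M|\le\int|\mathbf j|\le\sqrt{2E}$, so integration in time yields

$$
4\pi W\le(2+\omega_+t)\sqrt{2E_{\max}} . \tag{12}
$$

Inserting this in $E_{\max}\le E(0)+\Omega\,\delta g\,W$ gives

$$
\omega_k\langle x_k^2\rangle^{1/2}\le\sqrt{2E_{\max}}\le\sqrt{2E(0)}+\frac{\Omega\,\delta g}{2\pi}\,(2+\omega_+t), \tag{13}
$$

which contains the upper bound in Eq. (6).

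In two dimensions we compare with solutions of constant coupling, using three published results. Below, $\|\cdot\|_p$ is the $L^p$ norm in space and time on the interval under consideration.

The first result is the scaling transformation [13]

$$
\psi(\mathbf r,t)=b^{-d/2}e^{i\dot b\,r^2/2b}\,\tilde\psi(\mathbf r/b,s),\qquad \frac{ds}{dt}=\frac1{b^2}. \tag{14}
$$

It maps Eq. (1) with $\omega_k=1$ to the same equation with squared trap frequency $b^3(\ddot b+b)$ and coupling $b^{2-d}g$. For $d=2$ it preserves $U\,dt$, and the choice $b=\cos(t-t_0)$ removes the trap.

The second is Dodson's theorem [14]. For the untrapped two-dimensional equation with constant repulsive coupling, $\|\psi\|_4$ over all time is bounded in terms of the coupling and the $L^2$ norm alone. The bound is uniform on bounded ranges of these two quantities. By Eq. (14), every normalized trapped solution $\phi$ with constant coupling $g_*\in[0,\max g]$ thus obeys $\|\phi\|_4\le K$ on intervals of unit length, with a single constant $K$.

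The third is the Strichartz estimate for the oscillator [9]. On an interval $I$ of bounded length, a solution $\chi$ of the linear trapped equation with source $f$ satisfies

$$
\|\chi\|_I\equiv\sup_I\|\chi(t)\|_{L^2}+\|\chi\|_4\le C_S\big(\chi_0+\|f\|_{4/3}\big),
$$

where $\chi_0$ is the $L^2$ norm at the start of $I$.

Now let $\phi$ have constant coupling $g_*$ and coincide with $\psi$ at the start of an interval $J$. Put $\epsilon=\|(g-g_*)|\phi|^3\|_{4/3}$ on $J$. The difference $\chi=\psi-\phi$ has the source $g(|\psi|^2\psi-|\phi|^2\phi)+(g-g_*)|\phi|^2\phi$. On any subinterval $I$, Hölder's inequality then gives

$$
\|\chi\|_I\le C_S(\chi_0+\epsilon)+C'\big(\|\phi\|_4^2+\|\chi\|_I^2\big)\|\chi\|_I .
$$

Divide $J$ into pieces on which $C'\|\phi\|_4^2\le\tfrac14$. On each piece, $\|\chi\|_I\le2C_S(\chi_0+\epsilon)$ as long as $C'\|\chi\|_I^2\le\tfrac14$. For small $\epsilon$ this condition persists, by continuity in time and induction over the pieces. Consequently

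$$
\|\psi-\phi\|_4\le C''\epsilon\quad\text{on }J,\qquad\text{if }\epsilon\le\epsilon_0 . \tag{15}
$$

The constants depend only on upper bounds for $g$, for the length of $J$, and for $\|\phi\|_4$ on $J$.

Take $J$ of length $\tau\le1$, and let $g_*$ be the value of $g$ at its start. Then $\epsilon\le\tau K^3\max|\dot g|$. For a fixed small $\tau$, Eq. (15) gives $\|\psi\|_4\le K+1$ on every such interval. Summing over intervals,

$$
W(t)\le C(1+t),\qquad |E(t)-E(0)|\le C(1+t), \tag{16}
$$

with $C$ independent of the initial state. This is the upper bound in Eq. (5).

It remains to show that $\Lambda$ itself diverges. Both weights in Eq. (8) satisfy $\dot g^2\le3\,\delta g\,w$. Applying the Cauchy-Schwarz inequality to $\int\dot gU\,dt$ gives

$$
E_{\max}\le E(0)+(3\,\delta g\,LW)^{1/2}. \tag{17}
$$

For $d=2$ and $t\ge1$, Eqs. (16) and (17) imply $E_{\max}\le C[t(1+L)]^{1/2}$. Equation (10) then gives $L(1+L)^{1/2}\ge c\,t^{1/2}$ at $t=\ell\pi$. Since $L$ is increasing, $\Lambda\ge c\,t^{1/3}$ for all large $t$.

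For $d=3$ and $t\ge1$, Eqs. (12) and (17) imply $E_{\max}^{3/2}\le Ct(1+L)$. Equations (8) and (9) then give $(1+L)\dot L\ge c\,w/t$, and so $(1+L)^2\ge c\ln t$. This completes the proof of Eqs. (5) and (6).

The growth is visible in the size of the cloud. For $d=2$, Eqs. (7) and (16) show that $E$, $X$, and $\Lambda$ change by a bounded amount within one cycle. By Eq. (3), the mean square radius therefore oscillates with an amplitude of at least $\Lambda-C$, which tends to infinity. Neither radiation nor fragmentation can damp this oscillation. For $d=3$, Eq. (12) applied to one cycle bounds the changes by $O(\sqrt E)$, so the cycle average of $R$ is $E+O(\sqrt E)$ and also diverges.

The linear law in Eq. (16) cannot be improved uniformly in the initial state. To see this, use Eq. (14) with

$$
b^2=\sigma\cos^2(t-t_*)+\sigma^{-1}\sin^2(t-t_*),\qquad t_*=-\pi/4 . \tag{18}
$$

This choice preserves the trap, and $\tan(t-t_*)=\sigma\tan s$. Let $\tilde\psi$ start in the ground state for the coupling $g_{\rm av}=g(t_*)$, and let $U_0$ be the value of $U$ in that state. As $\sigma\to0$, $t(s)\to t_*$ modulo $\pi$ for almost every $s$. Over any fixed number $\ell$ of cycles, $\epsilon$ in Eq. (15) then tends to zero by dominated convergence, with $\phi$ the stationary ground state. Hence

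$$
E(\ell\pi)-E(0)=\int\dot g(t(s))\,\tilde U(s)\,ds\;\longrightarrow\;2\pi\ell\,\delta g\,U_0 .
$$

Linear growth, as predicted in Ref. [3], is thus realized by exact solutions for arbitrarily many cycles.

The two-dimensional resonance does not require a sinusoidal drive. Let $g\ge0$ be any nonconstant Lipschitz waveform of period $\pi$ that rises from $t_1$ to $t_2$ and falls for the rest of the cycle. This includes the exact Feshbach dependence of $a$ on a sinusoidal magnetic field. For $\beta=\sin(t-t_1)\sin(t_2-t)$ the sum in Eq. (7) vanishes, $\beta\dot g\ge0$, and $|\Lambda_\beta|\le E$. The arguments for Eqs. (11) and (16) again give $ct^{1/2}\le E_{\max}\le Ct$.

A square wave does strictly better than all of these. Let $g\ge0$ jump up by $\Delta g$ at $t=\ell\pi$ and back down half a cycle later. Between jumps $E$ and $X$ are constant. An upward jump adds $\Delta g\,U$ to both, while a downward jump subtracts $\Delta g\,U$ from $E$ and adds it to $X$. By Eq. (3), $R_\ell^-\equiv R(\ell\pi)=E-X$ and $R_\ell^+\equiv R(\ell\pi+\pi/2)=E+X$. Equation (9) then gives

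$$
R^+_\ell-R^+_{\ell-1}\ge\frac{2\kappa_2\Delta g}{R^-_\ell},\qquad R^-_\ell-R^-_{\ell+1}\ge\frac{2\kappa_2\Delta g}{R^+_\ell}. \tag{19}
$$

Because $R_\ell^-$ stays positive, $\sum_\ell1/R_\ell^+$ converges. Because $R_\ell^+$ increases, this forces $R_\ell^+/\ell\to\infty$. Thus $E(t)/t\to\infty$ for every initial state.

Exact tuning is not needed for a large response. Return to the drive (2), with $\delta g=g_{\rm av}$ if $d=3$. Allow any $\Omega$ and any trap, and choose units in which the smallest trap frequency is one. Define the mismatch $\Gamma=\max_k|\Omega^2-4\omega_k^2|$, and take $\beta=-\sin\Omega t$ in Eq. (7). The coefficient of $U$ is nonnegative, with mean $d\,\Omega\,\delta g/4$. The remaining term is at most $\tfrac14\Omega\Gamma R\,|\cos\Omega t|$ in magnitude. If $E_*=\sup_tE$ is finite, $\dot\Lambda_\beta$ averages to zero, and Eq. (9) with $R\le2E_*$ yields

$$
(2E_*)^{1+d/2}\ge\frac{\pi d\,\kappa_d\,\delta g}{2\,\Gamma}. \tag{20}
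$$

This bound holds for every initial state and diverges as the detuning and anisotropy vanish.

The modulation depth in the spherical trap can be relaxed in the same way. For $\Omega=2$ and $\delta g<g_{\rm av}$, the weight in Eq. (8) acquires the extra term $(g_{\rm av}-\delta g)\cos2t$. Averaging and using Eqs. (9) and (12) gives

$$
(2E_*)^2\ge\frac{6\pi\kappa_3\,\delta g}{g_{\rm av}-\delta g}.
$$

Reaching $a=0$ is nevertheless essential to a statement covering all waveforms. For $g\propto b(t)$, with $b$ from Eq. (18), the transformation (14) maps the ground state to a known solution of periodic density [15], however small $\sigma$ is.

Two conclusions apply directly to the elongated trap of Ref. [2]. First, Eq. (13) limits its widths to linear growth in time. The parametric resonance at twice the quadrupole frequency therefore cannot sustain exponential growth, in contrast to parametric modulation of a two-dimensional trap [7].

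Second, take $\Omega=2\omega_r=2$ and build $\Lambda$ from the total energy and the transverse parts of $R$ and $D$. With $E_z$ the axial kinetic plus potential energy, the transverse virial identity is $\dot D_\perp=2(E-E_z)-2R_\perp$. It leads to

$$
\dot\Lambda_\perp=2\,\delta g\,U\sin^22t-2E_z\cos2t . \tag{21}
$$

For a solution of bounded energy the right side must average to zero, while Eq. (9) keeps the mean of the first term positive. At any aspect ratio, the radial resonance can thus saturate only if the axial energy oscillates at the drive frequency. This is consistent with the axial Faraday waves observed under such a drive [16].

Some questions remain open. We have not closed the gap between the lower and upper exponents for an individual solution, nor decided whether the quadrupole resonance of an elongated trap stays bounded. Our results concern Eq. (1), and in an experiment trap anharmonicity, axial excitation, atom loss, or the quantum anomaly [17] will eventually intervene.

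In summary, we have shown that resonant modulation of the scattering length drives every finite-energy solution of the Gross-Pitaevskii equation to infinite energy, in an isotropic two-dimensional trap at any depth and in a spherical trap at full depth. In these geometries this answers the question of true resonance raised in Ref. [6]. It also replaces the Gaussian description of Refs. [2,3] by bounds that hold at all amplitudes and for all time.

---

[1] F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[2] S. E. Pollack, D. Dries, R. G. Hulet, K. M. F. Magalhães, E. A. L. Henn, E. R. F. Ramos, M. A. Caracanhas, and V. S. Bagnato, Phys. Rev. A **81**, 053627 (2010).

[3] F. Kh. Abdullaev, J. C. Bronski, and R. M. Galimzyanov, Physica D **184**, 319 (2003); arXiv:cond-mat/0205464.

[4] S. K. Adhikari, J. Phys. B **36**, 1109 (2003); arXiv:cond-mat/0207579.

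[5] F. Kh. Abdullaev, R. M. Galimzyanov, M. Brtka, and R. A. Kraenkel, J. Phys. B **37**, 3535 (2004); arXiv:cond-mat/0405671.

[6] I. Vidanović, A. Balaž, H. Al-Jibbouri, and A. Pelster, Phys. Rev. A **84**, 013618 (2011); arXiv:1106.4686.

[7] J. J. García-Ripoll, V. M. Pérez-García, and P. Torres, Phys. Rev. Lett. **83**, 1715 (1999).

[8] E. Faou and P. Raphaël, arXiv:2006.08206; Chabert, arXiv:2306.11524.

[9] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003); R. Carles, Commun. Math. Sci. **9**, 937 (2011), arXiv:0910.4893. The local theory is unchanged by a bounded time-dependent coupling.

[10] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[11] J. Ai, K.-S. Chou, and J. Wei, Calc. Var. Partial Differential Equations **13**, 311 (2001).

[12] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Commun. Pure Appl. Math. **57**, 987 (2004).

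[13] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); R. Carles, arXiv:cond-mat/0112414.

[14] B. Dodson, Duke Math. J. **165**, 3435 (2016); arXiv:1006.1375. For the uniform form of the bound see T. Tao, M. Visan, and X. Zhang, Forum Math. **20**, 881 (2008).

[15] V. M. Pérez-García, P. J. Torres, and V. V. Konotop, Physica D **221**, 31 (2006).

[16] J. H. V. Nguyen *et al.*, Phys. Rev. X **9**, 011052 (2019).

[17] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).
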